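\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\af}{\mathbb{A}}
\newcommand{\afnz}[1]{\mathbb{A}^{#1}\setminus\{0\}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\KMW}{\mathbf{K}^{\mathrm{MW}}}
\newcommand{\KM}{\mathbf{K}^{\mathrm{M}}}
\newcommand{\KSp}{\mathbf{K}^{\mathrm{Sp}}}
\newcommand{\KOr}{\mathbf{K}^{\mathrm{O}}}
\newcommand{\bGW}{\mathbf{GW}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\rW}{\mathrm{W}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
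\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\HZ}{\mathrm{H}\mathbb{Z}}
\newcommand{\HZt}{\widetilde{\mathrm{H}}\mathbb{Z}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\etop}{\eta_{\mathrm{top}}}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{The first non-stable $\af^1$-homotopy sheaves\\ of symplectic and odd orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We carry out two computations in unstable $\af^1$-homotopy theory. Both hold over all perfect fields of odd characteristic and all fields containing $\bQ(\sqrt{-1})$.

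Firstly, we determine the image of symplectic $K$-theory in Milnor-Witt $K$-theory in every even degree. This identifies the non-stable part of $\bpi_{2n-2}(\Sp_{2n-2})$ for all $n$, a sheaf for which Asok and Fasel had obtained an upper bound.

Secondly, we compute the first non-stable homotopy sheaf of $\SO_{2n-1}$ for all $n\geq5$.

Both results come from a general theorem, which says that suitable cohomology classes see only symbols in the Hermitian $K$-theory of these fields. Finally, we show that symbols do not suffice over $\bQ$.
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this article is to compute the first $\af^1$-homotopy sheaf of a split group of type $B$ or $C$ which is not given by Hermitian $K$-theory. Such a sheaf carries the first invariant of stably trivial torsors on smooth affine varieties. In topology the corresponding groups follow from the divisibility theorem of Bott. Over a field one needs a divisibility theorem for characteristic classes on the higher $K$-groups of all function fields.

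We begin with the symplectic groups. The fiber sequence $\Sp_{2n-2}\to\Sp_{2n}\to\afnz{2n}$ gives an exact sequence of sheaves
\begin{equation}\label{LES}
\KSp_{2n}\xrightarrow{\ e_n\ }\KMW_{2n}\to\bpi_{2n-2}(\Sp_{2n-2})\to\KSp_{2n-1}\to0 ,
\end{equation}
and the problem is to find the cokernel $\mathbf T'_{2n}$ of $e_n$. Asok and Fasel \cite[\S 3]{AFthree} introduced this sheaf. They showed that it is an extension of a torsion quotient of $\KM_{2n}$ by a quotient of $\bI^{2n+1}$, leaving these two quotients undetermined.

For $\GL_n$, the corresponding problem is a conjecture of Suslin \cite{Sus}. It was proved in degree $5$ by Asok, Fasel and Williams \cite{AFW}, and in degree $4$ by R\"ondigs \cite{Ron}, by means of the first stable stem of motivic spheres. The case $n=2$ of \eqref{LES} concerns the sphere $\SL_2$ and belongs to the same circle of ideas. To our knowledge, $\mathbf T'_{2n}$ had not been determined for any $n\geq3$.

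We use two conditions on a field $k$ of characteristic different from $2$.
\begin{itemize}
\item[(L)] We have $-1=x^2+y^2$ with $x,y\in k$ algebraic over the prime field.
\item[(C)] Either $\operatorname{char}k>0$, or $-1$ is a square in $k$.
\end{itemize}
Condition (C) implies (L). Condition (L) also holds for every field containing $\sqrt{-2}$, $\sqrt{-3}$, or $\bQ_p$ with $p$ odd. Put
\[
m_n=\begin{cases}(2n-1)! & \text{if $n$ is odd,}\\ 2\,(2n-1)! & \text{if $n$ is even.}\end{cases}
\]

\begin{theorem}[Theorem \ref{SpMain}]
Let $k$ be a perfect field satisfying {\rm(L)}, and let $n\geq2$. The image of $e_n$ is $\frac{m_n}{2}h\,\KMW_{2n}$, where $h$ is the hyperbolic form. Hence there is an exact sequence
\[
0\to \KM_{2n}/m_n\times_{\KM_{2n}/2}\bI^{2n}\to\bpi_{2n-2}(\Sp_{2n-2})\to\KSp_{2n-1}\to0 .
\]
\end{theorem}

Thus the two quotients above are $\KM_{2n}/m_n$ and the whole of $\bI^{2n+1}$.

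We then turn to the split orthogonal groups. Their Stiefel varieties and their first non-stable sheaves were studied by Wendt \cite[\S 4 and Appendix A]{Wen}. We prove that in large rank the first homotopy sheaf of $\SO/\SO_{2n-1}$ receives nothing from orthogonal $K$-theory. This is an analogue, for higher $K$-groups of fields, of the vanishing of Stiefel-Whitney classes on spheres \cite{Mil}.

\begin{theorem}[Theorem \ref{SOMain}]
Let $k$ be a perfect field and let $n\geq5$. If $n$ is even and $k$ satisfies {\rm(L)}, there is an exact sequence
\[
0\to\KM_n/2\to\bpi_{n-2}(\SO_{2n-1})\to\KOr_{n-1}\to0 .
\]
If $n$ is odd and $k$ satisfies {\rm(C)}, there is an exact sequence
\[
0\to\bI^n\to\bpi_{n-2}(\SO_{2n-1})\to\KOr_{n-1}\to0 .
\]
\end{theorem}

The common part of the two proofs is Theorem \ref{Detect}. It reduces the vanishing of a characteristic class on a Hermitian $K$-theory sheaf to its vanishing on one motivic sphere. We prove it by induction along the very effective slice tower computed by Bachmann \cite{Bac}. With finite coefficients, the contribution of each layer is generated by transfers of products of symbols with classes defined over finite fields or number fields, and there the characteristic class vanishes.

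The use of such generators goes back to the work of Kahn on Galois cohomology and algebraic $K$-theory \cite{Kahn1,Kahn2}. The lifting of Bott elements along the slice tower of the sphere is in the spirit of \cite{BEO}. Our classes are unstable, so their compatibility with transfers is not formal; Lemma \ref{Descent} takes its place.

The hypothesis on $k$ cannot simply be dropped. Over $\bQ$, the image of $e_n$ is not generated by the images of symbols when $n=5,9,13,\ldots$ (Proposition \ref{Real}). For fields which do not satisfy (L) we obtain less: the image in Milnor $K$-theory is determined only up to a factor of $2$ (Corollary \ref{AllFields}). We do not treat the groups $\SO_{2n}$. Since the examples over $\bQ$ all have $n$ odd, we propose the following.

\begin{conjecture}
For $n$ even, the image of $e_n$ is $(2n-1)!\,h\,\KMW_{2n}$ over every field of characteristic different from $2$.
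\end{conjecture}

\subsection*{Notations and conventions}

Throughout, $k$ is a perfect field with $\operatorname{char}k\neq2$. Sheaves are Nisnevich sheaves on smooth $k$-schemes, and they are evaluated on field extensions of $k$ by continuity.

\paragraph*{Homotopy sheaves.}
We write $\mathcal H(k)$ and $\SH(k)$ for the unstable and stable motivic homotopy categories, and $\one$ for the sphere spectrum. We put $S^{i+j\alpha}=S^{i+j,j}=S^i\wedge\Gm^{\wedge j}$. The $\af^1$-homotopy sheaves of a space or spectrum $E$ are denoted by $\bpi_i(E)$. For a spectrum we set $\bpi_i(E)_j=\bpi_i(\Gm^{\wedge j}\wedge E)$.

The following results of Morel \cite{Mor} are used freely. Strictly $\af^1$-invariant sheaves form an abelian category, in which exactness is tested on fields and the contraction $\bA\mapsto\bA_{-1}$ is exact. For $a\geq1$ one has $\Hom(\KMW_a,\bA)=\bA_{-a}(k)$, and $\bpi_i(S^{i+a\alpha})=\KMW_a$ for $i\geq2$. The group $\widetilde\rH^j(S^{i+a\alpha},\bA)$ vanishes for $j\neq i$. We write $\eta$ for the algebraic Hopf map and $\etop$ for the simplicial one.

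\paragraph*{Milnor-Witt $K$-theory.}
For $N\geq0$ we have $\KMW_N=\KM_N\times_{\KM_N/2}\bI^N$ \cite{Mor04}. Under (L), the Witt ring $\rW(k)$ is killed by $4$, so that $4=2h$ in $\GW(k)$.

\paragraph*{Hermitian $K$-theory.}
Let $\KO$ be the Hermitian $K$-theory spectrum and $\bGW^r_N=\bpi_N(\Sigma^{2r,r}\KO)$. Thus $\KOr_N=\bGW^0_N$ and $\KSp_N=\bGW^2_N$. The space
\[
X_r=\Omega^\infty\Sigma^{2r-1,r}\KO
\]
satisfies $\bpi_{N-1}(X_r)=\bGW^r_N$, and by \cite{PW,ST} we have $X_0\simeq\rO$ and $X_2\simeq\Sp$.

The group $(\bGW^r_N)_{-N}(k)=\GW^{r-N}_0(k)$ is $\GW(k)$, $0$, $\bZ$, $\bZ/2$ for $r-N\equiv0,1,2,3\pmod4$. Let $g$ be its standard generator as a $\GW(k)$-module. In the last two cases $g$ is hyperbolic, and so $\eta g=0$. Multiplication by $g$ defines the \emph{symbol map}
\[
\sigma:\KMW_N\to\bGW^r_N .
\]

\paragraph*{Motivic cohomology of fields.}
Let $F$ be a field and $m$ a power of a prime $\ell$. If $\ell\neq\operatorname{char}F$, then $\rH^a(F,\bZ/m(q))$ is $\rH^a_{\et}(F,\mu_m^{\otimes q})$ for $a\leq q$ and is zero for $a>q$. Moreover $\rH^a_{\et}(F,\bZ_{(\ell)}(a))=\KM_a(F)_{(\ell)}$ and $\rH^{a+1}_{\et}(F,\bZ_{(\ell)}(a))=0$ \cite{Voe11}. If $\ell=\operatorname{char}F$, then $\rH^a(F,\bZ/m(q))=0$ for $a\neq q$ \cite{GL}. We write $\tau\in\rH^0(F,\bZ/2(1))$ for the generator and $\rho\in\rH^1(F,\bZ/2(1))$ for the class of $-1$.

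\section{Characteristic Classes and Symbols}

In this section, $k$ is a finite field, or a number field in which $-1$ is a sum of two squares. Every finite extension $k'$ of $k$ then satisfies
\begin{equation}\label{small}
\operatorname{cd}k'\leq2,\qquad \rho^2=0,\qquad \KMW_i(k')=0\ \text{ for } i\geq3 .
\end{equation}
The last equality follows from $\bI^3(k')=0$ and from the computation of Milnor $K$-groups in \cite{BT}.

\begin{theorem}\label{Detect}
Let $r\in\bZ$ and $N\geq4$. If $N-r$ is odd, assume that $k$ satisfies {\rm(C)}. Let $\bA$ be a strictly $\af^1$-invariant quotient of $\KMW_N$ which is killed by a positive integer. Let $u:X_r\to K(\bA,N-1)$ be a pointed map, and let
\[
\varphi=\bpi_{N-1}(u):\bGW^r_N\to\bA .
\]
If $\varphi\circ\sigma=0$, then $\varphi=0$.
\end{theorem}

The proof is given in Section \ref{ProofDetect}, after four lemmas.

\subsection{Recollections on very effective slices}

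Let $\tilde f_q$ denote the very $q$-effective cover, and put $Y_{2q}=\tilde f_q(\Sigma^{2r,r}\KO)$ for $q\geq0$. Then $\bpi_N(Y_0)=\bGW^r_N$. By \cite[Theorem 16]{Bac}, these spectra are the even terms of a tower $\cdots\to Y_2\to Y_1\to Y_0$ with the following properties. The spectrum $Y_t$ is $\lceil t/2\rceil$-connective, and for $q=\lfloor t/2\rfloor$ the cofiber of $Y_{t+1}\to Y_t$ is
\[
L_t=\begin{cases}
\Sigma^{t,q}\HZt & \text{if } t-2r\equiv0\pmod 8,\\
\Sigma^{t,q}\HZ/2 & \text{if } t-2r\equiv1,2\pmod 8,\\
\Sigma^{t,q}\HZ & \text{if } t-2r\equiv4\pmod 8,\\
0&\text{otherwise.}
\end{cases}
\]
By \cite[Theorem 17]{Bac}, we have $\bpi_0(\HZt)_*=\KMW_*$, and $\HZt\to\HZ$ is an isomorphism on all the other homotopy modules. Its fiber therefore has the single homotopy module $\bI^{*+1}$, placed in degree $0$.

\begin{lemma}\label{Gen}
Suppose that $L_t\neq0$, and let $q=\lfloor t/2\rfloor$.
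\begin{enumerate}
\item The unit $S^{t,q}\to L_t$ lifts to a map $g_t:S^{t,q}\to Y_t$. If $L_t=\Sigma^{t,q}\HZ/2$, we can take $2g_t=0$.
\item Suppose that $L_t=\Sigma^{t,q}\HZ/2$ and $t=2j+i$, with $j\geq0$ and $i\in\{1,2\}$. Then $\etop^i\,g_{2j}$ lifts to a class on $Y_t$ whose image in $L_t$ is $\tau^{i-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t$ even, connectivity gives $[S^{t,q},L_t]=[S^{t,q},Y_t]=\GW_0^{r-q}(k)$, which proves (1) in this case.

For (2) we have $j\equiv r\pmod4$. After a shift we may assume that $j=r=0$ and that $g_0$ is the unit of $\KO$. Since $\bpi_i(L_{t'})=\bpi_{i+1}(L_{t'})=0$ for $t'<i$, the class $\etop^i$ lifts uniquely to $Y_i$, and its lift is killed by $2$. Suppose that its image in $\bpi_i(L_i)(k)=\bZ/2\cdot\tau^{i-1}$ is zero. Over $\bar k$ the class then comes from $\bpi_i(Y_{i+1})(\bar k)$. This group is $\KM_1(\bar k)/2=0$ for $i=1$, and is the divisible group $\KM_2(\bar k)$ for $i=2$.

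The unit map on simplicial stable stems is induced by permutation matrices. So $\etop$ is the class of a transposition, which has determinant $-1$ and is not zero. The class $\etop^2$ is the image of the generator of $\rH_2(A_\infty,\bZ)$ in $\rH_2(\SO(\bar k),\bZ)$. The spin extension restricts to the non-trivial double cover of $A_\infty$, so this image is not divisible by $2$. Both cases give a contradiction. This proves (2), and also (1) for $t$ odd.
\end{proof}

\subsection{Transfers of symbols}

Let $k'/k$ be a finite Galois extension and $f:\Spec k'\to\Spec k$. Let $E\in\SH(k)$, $a\geq1$ and $b\in\bpi_N(E)_{-a}(k')$. By adjunction, $b$ gives a map $f_*S^{N+a\alpha}\simeq f_\#S^{N+a\alpha}\to E$. Applying $\bpi_N$, we obtain a morphism of sheaves
\[
\theta_b:f_*\KMW_a\to\bpi_N(E),
\]
which is natural in $E$. After base change to $k'$, its source is a sum of copies of $\KMW_a$ indexed by $\gamma\in\mathrm{Gal}(k'/k)$, and it becomes $(z_\gamma)\mapsto\sum z_\gamma\cdot\gamma(b)$.

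\begin{lemma}\label{Descent}
Let $a\geq1$ and let $\psi:f_*\KMW_a\to\bB$ be a morphism of strictly $\af^1$-invariant sheaves. If $\psi$ vanishes after base change to $k'$, then $\psi=0$.
\end{lemma}

\begin{proof}
Replacing $\bB$ by the image of $\psi$, we may assume that $\bB$ vanishes on all smooth $k'$-schemes. Consider the Weil restrictions $T=R_{k'/k}\Gm\subset V=R_{k'/k}\af^1$. Let $t_1,\ldots,t_a$ be the universal units on $T^a\times_kk'$, and put
\[
s=\psi([t_1]\cdots[t_a])\in\bB(T^a).
\]
Over $k'$, the complement of $T$ in $V$ is a union of hyperplanes permuted simply transitively by the Galois group. Hence the function field $L$ of $(V\setminus T)\times T^{a-1}$ contains $k'$. The residue of $s$ along this divisor lies in a twist of $\bB_{-1}(L)=0$, so $s$ extends to $V\times T^{a-1}$.

Since $V$ is an affine space, $s$ is pulled back from its restriction to $t_1=1$, which is zero. For a field $F/k$, the group $\KMW_a(F\otimes_kk')$ is generated by symbols, and each symbol is a pull-back of the universal one. Thus $\psi=0$.
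\end{proof}

The next lemma is a form of a theorem of Kahn \cite[Th\'eor\`eme 1]{Kahn1}. We include a proof in the form that we need.

\begin{lemma}\label{Kahn}
Let $m$ be a power of a prime $\ell\neq\operatorname{char}k$, and let $w\geq0$. Suppose that the absolute Galois group of $k$ acts on $M=\mu_m^{\otimes w}$ through a finite cyclic quotient $\Gamma=\mathrm{Gal}(k_1/k)$. Let $F/k$ be a field and $a\geq1$. Then $\rH^a(F,\bZ/m(a+w))$ is generated by the elements $\theta_y(z)$, where
\[
k\subset k'\subset k_1,\qquad y\in\rH^0(k',\bZ/m(w)),\qquad z\in\KMW_a(F\otimes_kk').
\]
\end{lemma}

\begin{proof}
Let $P$ be the direct sum of the modules $\bZ[\Gamma/\Gamma']$ over all pairs $(\Gamma',y)$ with $\Gamma'\subset\Gamma$ and $y\in M^{\Gamma'}$. Let $Q$ be the kernel of the evident map $P\to M$. This map is onto on the invariants of each subgroup, so $\rH^1(\Gamma',Q)=0$ for all $\Gamma'$. As $\Gamma$ is cyclic, the theorem of Endo and Miyata \cite[Proposition 2]{CTS} shows that $Q$ is a direct summand of a permutation lattice.

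By Shapiro's lemma we get $\rH^{a+1}_{\et}(F,Q\otimes\bZ_{(\ell)}(a))=0$. Hence the map
\[
\bigoplus_{(k',y)}\KM_a(F\otimes_kk')_{(\ell)}=\rH^a_{\et}(F,P\otimes\bZ_{(\ell)}(a))\to\rH^a_{\et}(F,\mu_m^{\otimes(a+w)})
\]
is onto. Its component at $(k',y)$ is $z\mapsto\operatorname{cor}(z\cup y)$. On $f_*\KMW_a$ this agrees with $\theta_y$ after base change to $k'$, and so over $k$ by Lemma \ref{Descent}.
\end{proof}

The hypothesis of the lemma always holds for $\ell$ odd. For $\ell=2$ it holds when $w$ is even, because the squares in $(\bZ/m)^\times$ form a cyclic group. It holds for all $w$ under (C): either $k$ is finite, or the cyclotomic character takes values in $1+4\bZ_2$.

\subsection{Bott elements in the sphere spectrum}

\begin{lemma}\label{Bott}
Let $k'/k$ be a finite extension, $m$ a power of a prime $\ell\neq\operatorname{char}k$, and $w\geq0$. Then the map
\[
\bpi_w(\one/m)_w(k')\to\rH^0(k',\bZ/m(w))
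\]
is onto.
\end{lemma}

\begin{proof}
We work over $k'$, invert the exponential characteristic, and use the effective covers $f_q$ and the slices $s_q$. By \cite[Theorem 2.12 and Lemma 4.1]{RSO}, we have $s_0\one=\HZ$ and $s_1\one=\Sigma^{1,1}\HZ/2$, and the first $k$-invariant is reduction modulo $2$ followed by $\Sq^2$. For $q\geq2$, the slice $s_q\one$ is a finite sum of spectra $\Sigma^{i,q}\HZ/e$ with $i\geq q$ and $e\geq2$.

The obstruction to lifting a class $y$ lies in $\bpi_{w-1}(f_1\one/m)_w(k')$. Since $k'$ has finite cohomological dimension, the slice filtration on this group is finite \cite[Theorem 7.3]{Lev}. For $q\geq2$, the group $\bpi_{w-1}(s_q\one/m)_w(k')$ is a sum of motivic cohomology groups with finite coefficients in degrees at least $3$, and vanishes by \eqref{small}. So it is enough to show that the obstruction maps to zero in $s_1\one/m$. This is clear for $\ell$ odd.

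Let $\ell=2$, and let $D=\Sigma^{-1}\one/m$ be the dual of $\one/m$. We regard $y$ as an element of $\rH^{0,w}(D,\bZ)$, and we must show that $\Sq^2$ kills its reduction $\bar y$ modulo $2$. The cohomology of $D$ modulo $2$ is free over that of $k'$ on the classes $x_{-1},x_0$ of the two cells. Both $\Sq^1$ and $\Sq^2$ kill $x_0$, and
\[
\Sq^1x_{-1}=\tfrac m2\,x_0,\qquad\Sq^2x_{-1}=\tfrac m2\,\rho\,x_0 .
\]
The last formula follows from the Cartan formula and from the instability relation $\Sq^2(\tau x)=0$ for a class $x$ of bidegree $(1,0)$ on a space \cite{Voe03}.

Write $\bar y=\epsilon\tau^wx_0+zx_{-1}$ with $\epsilon\in\bZ/2$. The class $z\in\rH^1(k',\bZ/2(w))$ is the reduction of the integral Bockstein of $y$. Hence $\Sq^1z=0$, and $z$ is a multiple of $\rho$ when $m=2$. The Cartan formula now gives
\[
\Sq^2\bar y=\epsilon\tbinom w2\rho^2\tau^{w-1}x_0+\Sq^2(z)\,x_{-1}+\tfrac m2\,\rho z\,x_0 .
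\]
Each of the three terms vanishes by \eqref{small}.
\end{proof}

\subsection{The induction along the tower}\label{ProofDetect}

\begin{proof}[Proof of Theorem \ref{Detect}]
By primary decomposition, we may assume that $\bA$ is killed by a power of a prime $\ell$. Below, $m$ denotes a power of $\ell$ which kills $\bA$.

\emph{Finite coefficients.} Let $P(m)=S^{N-2}\cup_me^{N-1}$ be the Moore space. It is a suspension, since $N\geq4$. A section of $\bpi_N(Y_t/m)$ over $U$ gives, locally on $U$, a map $P(m)\wedge U_+\to X_r$. Composing with $u$, we obtain homomorphisms of sheaves
\[
\varphi_m:\bpi_N(Y_t/m)\to\bA/m=\bA .
\]
They are compatible with $\varphi$ and with the maps of the tower. For $m\mid m'$, choose a map $P(m)\to P(m')$ of degree one on the top cell. It induces reduction maps $E/m'\to E/m$, natural in the spectrum $E$, which are the identity on $E$ and multiplication by $m'/m$ on the quotient $\Sigma E$. The maps $\varphi_m$ are compatible with these reductions.

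We prove the following statement by descending induction on $t\leq2N$:
\begin{center}
$\mathrm P(t)$: \quad for some $m$, the map $\varphi_m$ vanishes on $\bpi_N(Y_t/m)$.
\end{center}
The theorem follows from $\mathrm P(0)$. For $t=2N$, connectivity shows that $\bpi_N(Y_{2N}/m)$ is a quotient of $\bpi_N(Y_{2N})=\bpi_N(L_{2N})$. This sheaf is $\KMW_N\cdot g$, so $\mathrm P(2N)$ follows from $\varphi\circ\sigma=0$.

Now let $t<2N$, suppose that $\mathrm P(t+1)$ holds with $m$, and put $m'=\ell^2m$. Let $F/k$ be a field and $x\in\bpi_N(Y_t/m')(F)$. We show that $\varphi_{m'}(x)=0$. By $\mathrm P(t+1)$, it suffices to modify $x$ by elements of the kernel of $\varphi_{m'}$ so that its image in $\bpi_N(L_t/m)(F)$ becomes zero. We may assume that $L_t\neq0$. Set
\[
q=\lfloor t/2\rfloor,\qquad a=t-N,\qquad w=q-a\geq0,\qquad i=N-a\geq1 .
\]

\emph{Negligible classes.} Suppose that $a\geq0$, and let $k'/k$ be a finite Galois extension. We call $b\in\bpi_N(Y_t/m')_{-a}(k')$ \emph{negligible} if its image in $\bA_{-a}(k')$ is zero. For $a\geq1$, this implies that $\varphi_{m'}\circ\theta_b$ vanishes over $k'$, and hence
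\begin{equation}\label{neg}
\varphi_{m'}\circ\theta_b=0
\end{equation}
by Lemma \ref{Descent}. We have two criteria.
\begin{itemize}
\item[(a)] If $i\geq3$, every $b$ is negligible. Indeed, $\bA_{-a}(k')$ is a quotient of $\KMW_i(k')=0$.
\item[(b)] If the map $P(m')\wedge\Gm^{\wedge a}\to X_r$ given by $b$ factors in $\mathcal H(k')$ through a sphere $S^{N-2+j\alpha}$, then $b$ is negligible. Indeed, $\widetilde\rH^{N-1}(S^{N-2+j\alpha},\bA)=0$.
\end{itemize}

\emph{First case: $L_t=\Sigma^{t,q}\HZ/2$.} If $\ell$ is odd then $L_t/m=0$, so let $\ell=2$. The reduction from $m'$ to $m$ kills the component in $\bpi_{N-1}(L_t)$. Therefore the image of $x$ in $\bpi_N(L_t/m)(F)$ comes from
\[
\bpi_N(L_t)(F)=\rH^a(F,\bZ/2(a+w))=\tau^w\cdot\KM_a(F)/2 .
\]
If $a<0$ we are done. Otherwise it suffices to find $b\in\bpi_N(Y_t)_{-a}(k)$ which lifts $\tau^w$ and is negligible modulo $m'$. We can then subtract from $x$ a class $z\cdot b$, with $z\in\KMW_a(F)$ if $a\geq1$ and $z\in\bZ$ if $a=0$.

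If $i\geq3$, Lemma \ref{Gen}(1) allows us to extend $g_t$ to $\Sigma^{t,q}\one/2\to Y_t$. The composite to $L_t$ is the canonical map, because the unit of $\HZ/2$ extends uniquely over $\one/2$. Let $b$ be the image of a lift of $\tau^w$ given by Lemma \ref{Bott}. It is negligible by (a).

If $i\leq2$, then $t=2a+i$ and $w=i-1$. Let $b$ be the lift of $\etop^i\,g_{2a}$ from Lemma \ref{Gen}(2). Its image in $\bpi_{N-1}(X_r)_{-a}(k)$ is a multiple of $\etop$. Since $N-2\geq2$, the Hopf map $S^{N-1}\to S^{N-2}$ exists unstably, and (b) applies.

\emph{Second case: $L_t=\Sigma^{t,q}\HZ$ or $L_t=\Sigma^{t,q}\HZt$.} Here $t=2q$ and $q\equiv r\pmod2$. Thus $w=N-q\geq1$, $i=2w$, and $w\equiv N-r\pmod 2$. Put $\bar L_t=\Sigma^{t,q}\HZ$. We first arrange that $x$ maps to zero in
\[
\bpi_N(\bar L_t/m')(F)=\rH^a(F,\bZ/m'(a+w)).
\]
This group is zero if $a<0$ or $\ell=\operatorname{char}k$, so we exclude these cases for the moment.

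We claim that every $y\in\rH^0(k',\bZ/m'(w))$ lifts to a negligible class $b_y$. Choose a lift $\tilde y\in\bpi_w(\one/m')_w(k')$ by Lemma \ref{Bott}, and put $b_y=\tilde y\cdot g_t$. For $w\geq2$, criterion (a) applies.

For $w=1$ we choose $\tilde y$ more carefully. The class $y$ corresponds, under the Bockstein, to some $\zeta\in\mu_{m'}(k')$. We have $m'[\zeta]=0$ in $\KMW_1(k')$: either $\ell$ is odd and $\zeta$ is a square, or $4\mid m'$ and $m'$ kills $\rW(k')$. So $[\zeta]:S^{N-2}\to S^{N-2+\alpha}$ extends to a map $P(m')\to S^{N-2+\alpha}$. Its stabilization is a lift $\tilde y$ of $y$, and for this lift criterion (b) applies. This proves the claim.

Our assumption on $N-r$ ensures that the hypothesis of Lemma \ref{Kahn} holds. For $a\geq1$, that lemma and \eqref{neg} allow us to subtract classes $\theta_{b_y}(z)$ from $x$ until its image in $\bpi_N(\bar L_t/m')(F)$ vanishes. For $a=0$, the image of $x$ is a class $y$ defined over $F\cap k_1$, and we subtract $b_y$.

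If $L_t=\bar L_t$, we are done. Otherwise, let $\Phi$ be the fiber of $L_t\to\bar L_t$. The image of $x$ in $\bpi_N(L_t/m')(F)$ now comes from $\bpi_N(\Phi/m')(F)$. The only homotopy sheaf of $\Phi$ is $\bpi_q(\Phi)=\bI^{q+1}$, and $q<N$. Hence $\bpi_N(\Phi/m')$ is zero unless $q=N-1$, and in that case it is the $m'$-torsion of $\bI^N$. Reduction to $m$ multiplies this torsion by $\ell^2$, which kills it since $4\,\bI^N=0$. This proves $\mathrm P(t)$.
\end{proof}

\section{Computations on $\Sp_{2n-2}$}

We return to an arbitrary perfect field $k$ of characteristic different from $2$.

\begin{theorem}\label{SpMain}
Suppose that $k$ satisfies {\rm(L)}, and let $n\geq2$. Then the image of $e_n:\KSp_{2n}\to\KMW_{2n}$ is $\frac{m_n}2h\,\KMW_{2n}$, and there is an exact sequence
\[
0\to \KM_{2n}/m_n\times_{\KM_{2n}/2}\bI^{2n}\to\bpi_{2n-2}(\Sp_{2n-2})\to\KSp_{2n-1}\to0 .
\]
\end{theorem}

\subsection{Recollections on Borel classes}

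Cohomology with coefficients in $\KMW_*$ is $\Sp$-oriented. It therefore has Borel classes $b_j\in\rH^{2j}(B\Sp,\KMW_{2j})$, which satisfy the Whitney formula and the splitting principle \cite{PW2}. The image of $b_j$ in the Chow group is $\pm c_{2j}$.

By \cite[Proposition 2.5]{Peng}, the restriction of $\Omega b_n$ to $\Sp_{2n}$ is, up to a unit, the pull-back of the fundamental class of $\afnz{2n}$. Since $\bpi_{2n-1}(\Sp_{2n})=\bpi_{2n-1}(\Sp)$, the map $e_n$ of \eqref{LES} is thus induced, up to a unit of $\GW(k)$, by
\[
\Omega b_n:X_2\simeq\Sp\to K(\KMW_{2n},2n-1).
\]
The composite $e_n\circ\sigma$ is multiplication by an element $\lambda_n\in\GW(k)$. Up to a unit, $\lambda_n$ is the Borel class $b_n(g)$ of the generator $g:S^{4n,2n}\to B\Sp$. Forms of this kind were computed by D\'eglise and Fasel in their study of the Borel character \cite{DF}.

\begin{proposition}\label{Lambda}
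The rank of $\lambda_n$ is $\pm m_n$. Its class in $\rW(k)$ is zero if $n$ is even, and is a unit multiple of $2^{n-1}(n-1)!$ if $n$ is odd.
\end{proposition}

\begin{proof}
The forgetful map $\GW_0^{2-2n}(k)\to K_0(k)$ sends $g$ to $\pm1$ for $n$ odd, and to $\pm2$ for $n$ even. The top Chern class of a generator of $\widetilde K_0((\mathbb P^1)^{\wedge2n})$ is $\pm(2n-1)!$. This gives the rank.

For $n$ even we have $\eta g=0$, so $\sigma$ kills $\eta\,\KMW_{2n+1}$. Hence so does $\lambda_n$. Contracting $2n+1$ times, we find that $\eta\lambda_n=0$ in $\KMW_{-1}(k)=\rW(k)$. The case of odd $n$ is Lemma \ref{WittOdd} in the Appendix.
\end{proof}

\subsection{The image of symplectic $K$-theory}

\begin{proof}[Proof of Theorem \ref{SpMain}]
The assertions are checked on fields, and they are compatible with extension of the perfect base field. By (L), we may therefore assume that $k$ is a finite field, or a number field in which $-1$ is a sum of two squares. Then $4\rW(k)=0$, and Proposition \ref{Lambda} gives $\lambda_n=\pm\frac{m_n}2h$ for all $n\geq2$.

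The sheaf $\bA=\KMW_{2n}/\lambda_n$ is killed by $2m_n$, since $4=2h$. Apply Theorem \ref{Detect} with $r=2$ and $N=2n$ to the reduction of $\Omega b_n$. It shows that the image of $e_n$ lies in $\lambda_n\KMW_{2n}$. The opposite inclusion is given by $\sigma$.

Finally, under $\KMW_{2n}=\KM_{2n}\times_{\KM_{2n}/2}\bI^{2n}$, the subsheaf $\frac{m_n}2h\,\KMW_{2n}$ corresponds to $m_n\KM_{2n}\times0$. The exact sequence now follows from \eqref{LES}.
\end{proof}

\begin{corollary}\label{AllFields}
Let $F$ be any field of characteristic different from $2$, and let $n\geq2$. Let $J\subset\KM_{2n}(F)$ be the image of $\KSp_{2n}(F)$ under $e_n$ followed by the projection. Then
\[
2J\subset m_n\KM_{2n}(F)\subset J .
\]
\end{corollary}

\begin{proof}
The second inclusion follows from Proposition \ref{Lambda}. For the first, apply Theorem \ref{SpMain} to sections over $F(\sqrt{-1})$ and take the norm in Milnor $K$-theory.
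\end{proof}

\subsection{The case of the rational numbers}

Over a real field, $\lambda_n$ is not hyperbolic for odd $n$. One might still hope that the image of $e_n$ is $\lambda_n\KMW_{2n}$. This is false.

\begin{proposition}\label{Real}
Let $n\equiv1\pmod4$ and $n\geq5$. Then $e_n(\KSp_{2n}(\bQ))$ is strictly larger than $\lambda_n\KMW_{2n}(\bQ)$.
\end{proposition}

\begin{proof}
Real realization gives a homomorphism
\[
\deg:\KMW_{2n}(\bQ)=\bpi_{2n-1}(\afnz{2n})(\bQ)\to\pi_{2n-1}(S^{2n-1})=\bZ ,
\]
which is linear over the signature $\GW(\bQ)\to\bZ$. By Proposition \ref{Lambda}, its values on $\lambda_n\KMW_{2n}(\bQ)$ are multiples of $2^{n-1}(n-1)!$.

By \cite{BK}, after $2$-adic completion, $B\Sp(\bZ[\frac12])^+$ is the homotopy pull-back of $B\Sp(\mathbb R)\simeq B\mathrm U$ and $B\Sp(\mathbb F_3)^+$ over $B\Sp(\mathbb C)$. Here $\Sp(\mathbb R)$ and $\Sp(\mathbb C)$ carry their usual topologies. Since $2n\equiv2\pmod8$, we have $\pi_{2n}B\Sp(\mathbb C)=0$. Hence some $x\in\KSp_{2n}(\bQ)$ maps to an odd multiple of a generator of $\pi_{2n}(B\mathrm U)=\pi_{2n-1}(\mathrm U(n))$.

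The real realization of $\Sp_{2n}\to\afnz{2n}$ is equivalent to $\mathrm U(n)\to S^{2n-1}$. By the theorem of Bott, this map is multiplication by $\pm(n-1)!$ on $\pi_{2n-1}$. So $\deg e_n(x)$ is an odd multiple of $(n-1)!$.
\end{proof}

\section{Computations on $\SO_{2n-1}$}

We use the split forms $q_{2n}=\sum_{i=1}^nx_iy_i$ and $q_{2n+1}=q_{2n}-z^2$. We embed $q_{2n+1}$ in $q_{2n+2}$ by $x_{n+1}=-y_{n+1}=z$. The quotients $Q_m=\SO_{m+1}/\SO_m$ are split affine quadrics, with $Q_{2n-1}\simeq\afnz n$ and $Q_{2n}\simeq S^{2n,n}$ \cite{ADF}. The torsors below are Zariski locally trivial and give $\af^1$-fiber sequences \cite{AHW}. Fix $n\geq3$, and put
\[
V_M=\SO_M/\SO_{2n-1},\qquad V=\operatorname{colim}_MV_M .
\]

\begin{theorem}\label{SOMain}
Let $n\geq5$. Suppose that $k$ satisfies {\rm(L)} if $n$ is even, and {\rm(C)} if $n$ is odd. Then the map $\KOr_n=\bpi_{n-1}(\SO)\to\bpi_{n-1}(V)$ is zero. Consequently there is an exact sequence
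\[
0\to\bA_n\to\bpi_{n-2}(\SO_{2n-1})\to\KOr_{n-1}\to0,\qquad
\bA_n=\begin{cases}\KM_n/2&\text{if $n$ is even,}\\ \bI^n&\text{if $n$ is odd.}\end{cases}
\]
\end{theorem}

\subsection{Orthogonal Stiefel varieties}

For the next statement, compare \cite[\S4]{Wen}. We give a direct proof for our choice of forms.

\begin{lemma}\label{Stiefel}
For $M\geq2n+2$, the variety $V_M$ is $(n-2)$-connected, and the inclusion $j:Q_{2n-1}=V_{2n}\to V_M$ identifies $\bpi_{n-1}(V_M)$ with the quotient $\bA_n$ of $\KMW_n$.
\end{lemma}

\begin{proof}
The fiber sequences $V_M\to V_{M+1}\to Q_M$ give the connectivity. They also show that $\bpi_{n-1}(V_M)$ does not depend on $M\geq2n+2$.

We first treat $V_{2n+1}$, which is the variety of hyperbolic pairs for $q_{2n+1}$. Projection to the first vector is a bundle of affine spaces over the punctured cone
\[
C=\Big\{\sum x_iy_i=z^2\Big\}\setminus\{0\},
\]
and it maps $V_{2n}$ isomorphically onto $\{z=1\}$. Let $U\subset C$ be the open subset where $y\neq0$. The map $y:U\to\afnz n$ is a bundle of affine spaces, so $V_{2n}\to U$ is an $\af^1$-equivalence. The reduced complement $Z=\{y=0,\ z=0\}\cong\afnz n$ is smooth of codimension $n$. For a strictly $\af^1$-invariant sheaf $\bB$, we obtain an exact sequence
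\[
0\to\rH^{n-1}(C,\bB)\to\rH^{n-1}(U,\bB)=\bB_{-n}(k)\xrightarrow{\ \partial\ }\rH^n_Z(C,\bB)\cong\rH^0(Z,\bB_{-n})=\bB_{-n}(k).
\]
We can compute $\partial$ on the slice $\af^n\to C$ given by $x=(1,0,\ldots,0)$ and $y_1=z^2$, which meets $Z$ transversally in one point. Up to a unit, $\partial$ is thus multiplication by the degree of
\[
(z,y_2,\ldots,y_n)\mapsto(z^2,y_2,\ldots,y_n),
\]
which is $h$. Since $\rH^{n-1}(C,\bB)=\Hom(\bpi_{n-1}(C),\bB)$, we get $\bpi_{n-1}(V_{2n+1})=\KMW_n/h=\bI^n$.

The fiber sequence $Q_{2n-1}\to\SL_{n+1}/\SL_{n-1}\to Q_{2n+1}$ maps to $V_{2n+1}\to V_{2n+2}\to Q_{2n+1}$ by the identity on the base. Its connecting map $\KMW_{n+1}\to\KMW_n$ is $\eta$ for $n$ even and is zero for $n$ odd \cite[Lemma 3.5]{AFspheres}. As $\KMW_n/(h,\eta)=\KM_n/2$, the lemma follows.
\end{proof}

\subsection{Vanishing on symbols}

Let $u$ be the composite
\[
X_0\simeq\rO\to\rO/\rO_{2n-1}=V\to K(\bA_n,n-1),
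\]
in which the last map is the Postnikov section. Let $\varphi:\KOr_n\to\bA_n$ be the induced morphism.

\begin{proposition}\label{SOSymbol}
For $n\geq5$ we have $\varphi\circ\sigma=0$.
\end{proposition}

\begin{proof}
If $n\equiv3\pmod4$, then $g=0$. If $n\equiv1\pmod4$, then $\varphi\circ\sigma$ is given by an element $\lambda\in(\bI^n)_{-n}(k)=\rW(k)$. Here $\eta g=0$, and $\lambda=0$ follows as in Proposition \ref{Lambda}.

Let $n\geq6$ be even, and put $R=\bZ[\frac12]$. The class $g$ comes from the summand $\GW^{-n}_0(R)$ of $\GW^0_1(Q_{2n-1,R})$. Since the quadric is affine, $g$ is represented by a pointed morphism of $R$-schemes $Q_{2n-1}\to\SO_M$, for some $M\geq2n+2$. Let $\gamma:Q_{2n-1}\to V_M$ be its composite with the projection. By Lemma \ref{Stiefel}, over $k$ we have
\[
[Q_{2n-1},V_M]=(\KM_n/2)_{-n}(k)=\bZ/2,
\]
and $j$ is the non-zero element. Suppose that $\varphi\circ\sigma\neq0$. Then $\gamma=j$ in $\mathcal H(k)$, so the two maps agree on \'etale cohomology with coefficients $\bZ/2$ over $\bar k$.

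The higher direct images of $\bZ/2$ on $\Spec R$ from $Q_m$ and from $V_M$ are locally constant, and they commute with base change. For $Q_m$ this holds even with locally constant coefficients: it is the complement of a smooth divisor in a smooth projective $R$-scheme, and the ramification along this divisor is tame because $R$ has generic characteristic zero. For $V_M$ it follows by induction, using the Leray spectral sequence of the locally trivial fibration $V_M\to Q_{M-1}$. As $\Spec R$ is connected, $\gamma$ and $j$ also agree on cohomology over $\mathbb C$.

The space $V_M(\mathbb C)$ is equivalent to the Stiefel manifold $\SO(M)/\SO(2n-1)$. The map $j$ is the inclusion of the bottom sphere, and is non-zero on $\rH^{2n-1}(-,\bZ/2)$. On the other hand, the class of $\gamma$ in $\pi_{2n-1}(V_M(\mathbb C))=\bZ/2$ is the top Stiefel-Whitney class of a real vector bundle on $S^{2n}$. This class vanishes for $2n>8$ \cite[Theorem 1]{Mil}, which is a contradiction.
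\end{proof}

\begin{proof}[Proof of Theorem \ref{SOMain}]
As before, we may assume that $k$ is a finite field or a number field satisfying the same hypothesis. Then $\bA_n$ is a quotient of $\KMW_n$ killed by $4$. By Proposition \ref{SOSymbol} and Theorem \ref{Detect}, with $r=0$ and $N=n$, we have $\varphi=0$. We conclude with Lemma \ref{Stiefel} and the long exact sequence of $\SO_{2n-1}\to\SO\to V$.
\end{proof}

\section{Appendix}

We compute here the Witt class of $\lambda_n$ for odd $n$. In this section, $b_j\in\rH^{2j}(-,\mathbf W)$ denotes the Borel class with coefficients in the Witt sheaf, and $b_T=\sum b_jT^j$. The first lemma is the Witt part of a formula of Ananyevskiy \cite{Ana}; see also \cite{DF}. We include a short proof which works in every characteristic different from $2$.

\begin{lemma}\label{Ternary}
Let $E_1,E_2,E_3$ be symplectic bundles of rank $2$, and let $\xi_i=b_1(E_i)$. There is a unit multiple $c\in\rW(k)$ of $8$, independent of the bundles, such that
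\[
b_T(E_1\otimes E_2\otimes E_3)=1-2\sum_i\xi_i^2\,T^2+c\,\xi_1\xi_2\xi_3\,T^3+\Big(\sum_i\xi_i^4-2\sum_{i<j}\xi_i^2\xi_j^2\Big)T^4 .
\]
\end{lemma}

\begin{proof}
By the quaternionic projective bundle theorem \cite{PW2}, in the universal case $b_j(E_1\otimes E_2\otimes E_3)$ is a symmetric homogeneous polynomial of degree $j$ in $\rW(k)[\xi_1,\xi_2,\xi_3]$.

Scaling a symplectic form by a unit $t$ multiplies $b_j$ by $\langle t\rangle^j$. In rank $2$ this is the dependence of the Euler class on the orientation, and the general case follows by the splitting principle. Scale $E_1$ by an indeterminate $t$. Multiplication by $\langle t\rangle-1$ is injective from $\rW(k)$ to $\rW(k(t))$, so every exponent occurring in $b_j$ has the parity of $j$. Hence
\[
b_1=0,\qquad b_2=c_2\sum\xi_i^2,\qquad b_3=c\,\xi_1\xi_2\xi_3,\qquad b_4=c_4\sum\xi_i^4+c'\sum_{i<j}\xi_i^2\xi_j^2 .
\]
If $E_1$ and $E_2$ are trivial, then $E_1\otimes E_2$ is the form $2h$, and the total class is $(1-\xi_3^2T^2)^2$. So $c_2=-2$ and $c_4=1$.

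If $E_1=E_2$, then $E_1\otimes E_1$ has the orthogonal summand $\Lambda^2E_1\cong\langle v\rangle$, with $v\in k^\times$. By the Whitney formula, $\langle v\rangle\xi_3$ is then a root of $T^4+b_2T^2-b_3T+b_4$. The coefficient of $\xi_1^4$ gives $c'=-2$, and the coefficient of $\xi_1^2\xi_3^2$ gives $c=-8\langle v\rangle$.
\end{proof}

\begin{lemma}\label{WittOdd}
For $n$ odd, the class of $\lambda_n$ in $\rW(k)$ is a unit multiple of $2^{n-1}(n-1)!$.
\end{lemma}

\begin{proof}
Let $E$ be the tautological bundle on $\mathrm{HP}^1\simeq S^{4,2}$, and let $H$ be the trivial symplectic bundle of rank $2$. The class $E-H$ is a generator of the reduced symplectic $K$-theory of $\mathrm{HP}^1$ over $\GW(k)$ \cite{PW}. Hence, up to a unit, the pull-back of $g$ to $(\mathrm{HP}^1)^n$ is $G_n=\prod_{i=1}^n(E_i-H)$. In particular $\lambda_1$ is a unit.

Put $\beta=(E_1-H)(E_2-H)$ on $(\mathrm{HP}^1)^2$, where $\xi_1^2=\xi_2^2=0$. For a symplectic bundle $E'$ of rank $2$ with $b_1(E')=y$, Lemma \ref{Ternary} gives
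\[
b_T(\beta\cdot E')=1+\frac{c\,\xi_1\xi_2\,y\,T^3}{(1-y^2T^2)^2}=1+c\,\xi_1\xi_2\sum_{j\text{ odd}}\frac{j+1}2\,y^jT^{j+2}.
\]
Since $(\xi_1\xi_2)^2=0$, the splitting principle shows that for every virtual symplectic bundle $G$ we have
\[
b_{n+2}(\beta\cdot G)=c\,\xi_1\xi_2\,\frac{n+1}2\,p_n(G),
\]
where $p_n$ is the $n$-th power sum of the Borel roots.

The class $G_n$ is pulled back from $S^{4n,2n}$, so its lower Borel classes vanish, and Newton's formula gives $p_n(G_n)=n\,b_n(G_n)$. Therefore $\lambda_{n+2}$ is a unit multiple of $4n(n+1)\lambda_n$ in $\rW(k)$. The lemma follows by induction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFthree}
A.~Asok and J.~Fasel.
\newblock A cohomological classification of vector bundles on smooth affine threefolds.
\newblock {\em Duke Math. J.}, 163:2561--2601, 2014.

\bibitem{Sus}
A.~Suslin.
\newblock Homology of $\GL_n$, characteristic classes and Milnor $K$-theory.
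\newblock In {\em Lecture Notes in Math.} 1046, Springer, 1984.

\bibitem{AFW}
A.~Asok, J.~Fasel, and B.~Williams.
\newblock Motivic spheres and the image of the Suslin-Hurewicz map.
\newblock {\em Invent. Math.}, 219, 2020.

\bibitem{Ron}
O.~R\"ondigs.
\newblock Endomorphisms of the projective plane and the image of the Suslin-Hurewicz map.
\newblock {\em Invent. Math.}, 232, 2023.

\bibitem{Wen}
M.~Wendt.
\newblock On motivic obstructions to Witt cancellation for quadratic forms over schemes.
\newblock arXiv:1810.04228, 2018.

\bibitem{Mil}
J.~Milnor.
\newblock Some consequences of a theorem of Bott.
\newblock {\em Ann. of Math.}, 68:444--449, 1958.

\bibitem{Bac}
T.~Bachmann.
\newblock The generalized slices of Hermitian $K$-theory.
\newblock {\em J. Topol.}, 10:1124--1144, 2017.

\bibitem{Kahn1}
B.~Kahn.
\newblock Deux th\'eor\`emes de comparaison en cohomologie \'etale; applications.
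\newblock {\em Duke Math. J.}, 69:137--165, 1993.

\bibitem{Kahn2}
B.~Kahn.
\newblock $K$-theory of semi-local rings with finite coefficients and \'etale cohomology.
\newblock {\em $K$-Theory}, 25, 2002.

\bibitem{BEO}
T.~Bachmann, E.~Elmanto, and P.~A. {\O}stv{\ae}r.
\newblock Stable motivic invariants are eventually \'etale local.
\newblock arXiv:2003.04006, 2020.

\bibitem{Mor}
F.~Morel.
\newblock {\em $\af^1$-algebraic topology over a field}.
\newblock Lecture Notes in Math. 2052, Springer, 2012.

\bibitem{Mor04}
F.~Morel.
\newblock Sur les puissances de l'id\'eal fondamental de l'anneau de Witt.
\newblock {\em Comment. Math. Helv.}, 79:689--703, 2004.

\bibitem{PW}
I.~Panin and C.~Walter.
\newblock On the motivic commutative ring spectrum $\mathbf{BO}$.
\newblock {\em St. Petersburg Math. J.}, 30, 2019.

\bibitem{ST}
M.~Schlichting and G.~S. Tripathi.
\newblock Geometric models for higher Grothendieck-Witt groups in $\af^1$-homotopy theory.
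\newblock {\em Math. Ann.}, 362:1143--1167, 2015.

\bibitem{Voe11}
V.~Voevodsky.
\newblock On motivic cohomology with $\bZ/l$-coefficients.
\newblock {\em Ann. of Math.}, 174:401--438, 2011.

\bibitem{GL}
T.~Geisser and M.~Levine.
\newblock The $K$-theory of fields in characteristic $p$.
\newblock {\em Invent. Math.}, 139:459--493, 2000.

\bibitem{BT}
H.~Bass and J.~Tate.
\newblock The Milnor ring of a global field.
\newblock In {\em Lecture Notes in Math.} 342, Springer, 1973.

\bibitem{CTS}
J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc.
\newblock La $R$-\'equivalence sur les tores.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup.}, 10:175--229, 1977.

\bibitem{RSO}
O.~R\"ondigs, M.~Spitzweck, and P.~A. {\O}stv{\ae}r.
\newblock The first stable homotopy groups of motivic spheres.
\newblock {\em Ann. of Math.}, 189:1--74, 2019.

\bibitem{Lev}
M.~Levine.
\newblock Convergence of Voevodsky's slice tower.
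\newblock {\em Doc. Math.}, 18:907--941, 2013.

\bibitem{Voe03}
V.~Voevodsky.
\newblock Reduced power operations in motivic cohomology.
\newblock {\em Publ. Math. IH\'ES}, 98:1--57, 2003.

\bibitem{PW2}
I.~Panin and C.~Walter.
\newblock Quaternionic Grassmannians and Borel classes in algebraic geometry.
\newblock {\em St. Petersburg Math. J.}, 33:97--140, 2022.

\bibitem{Peng}
K.~Peng.
\newblock Milnor-Witt motivic cohomology and linear algebraic groups.
\newblock arXiv preprint, 2023.

\bibitem{DF}
F.~D\'eglise and J.~Fasel.
\newblock The Borel character.
\newblock {\em J. Inst. Math. Jussieu}, 22, 2023.

\bibitem{BK}
A.~J. Berrick and M.~Karoubi.
\newblock Hermitian $K$-theory of the integers.
\newblock {\em Amer. J. Math.}, 127:785--823, 2005.

\bibitem{ADF}
A.~Asok, B.~Doran, and J.~Fasel.
\newblock Smooth models of motivic spheres and the clutching construction.
\newblock {\em Int. Math. Res. Not.}, 2017(6):1890--1925.

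\bibitem{AHW}
A.~Asok, M.~Hoyois, and M.~Wendt.
\newblock Affine representability results in $\af^1$-homotopy theory, II and III.
\newblock {\em Geom. Topol.}, 22, 2018, and {\em Algebr. Geom.}, 7, 2020.

\bibitem{AFspheres}
A.~Asok and J.~Fasel.
\newblock Algebraic vector bundles on spheres.
\newblock {\em J. Topol.}, 7:894--926, 2014.

\bibitem{Ana}
A.~Ananyevskiy.
\newblock Stable operations and cooperations in derived Witt theory with rational coefficients.
\newblock {\em Ann. $K$-Theory}, 2, 2017.

\end{thebibliography}

\end{document}
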